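\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tC}{\tilde{C}}
\newcommand{\tJ}{\tilde{J}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\FP}{\mathcal{F}_P}

\title{Special subvarieties of Prym varieties without degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short, self-contained proof of Arap's theorem that the two special subvarieties of a Prym variety are algebraically equivalent when the Brill-Noether number is positive. The curve stays fixed throughout, and no hypothesis on its Brill-Noether scheme is needed. A closed formula then shows that the classes of the special subvarieties are tautological.
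\end{abstract}

\maketitle

\section{Introduction.}

All varieties are defined over $\mathbb{C}$. If $X$ is smooth and projective, $A(X)$ stands for its ring of cycles with $\mathbb{Q}$-coefficients modulo algebraic equivalence. When $X$ is an abelian variety, $A(X)$ also carries the Pontryagin product $\ast$ and the Beauville grading, for which $k^*$ acts on $A^p(X)_{(t)}$ as $k^{2p-t}$. A principal polarization gives in addition a Fourier transform $\mathcal{F}_X$ of $A(X)$, see [Be83, Be86].

Let $\pi\colon \tC\to C$ be a connected \'etale double cover of a smooth projective curve of genus $g\ge 2$, let $P$ be its Prym variety, and let $\psi\colon\tC\to P$ be an Abel-Prym map. Extending Beauville's definition for Jacobians [Be04], Arap introduced the \emph{tautological ring} $\mathscr{T}(P,\psi(\tC))$, the smallest $\mathbb{Q}$-subalgebra of $A(P)$ that contains $Z:=\psi_*[\tC]$ and is preserved by $\ast$, $\FP$ and all $k^*$, $k_*$, [Ar, Def.1.1].

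A $g^r_d$ on $C$ determines two $r$-dimensional cycles $V_0$ and $V_1$ on $P$, the \emph{special subvarieties} of [Be82] (the definition is recalled in Section \ref{special}). Let $W^r_d(C)$ be the scheme of line bundles of degree $d$ with $h^0\ge r+1$, and put $\rho=g-(r+1)(g-d+r)$. The main theorem of [Ar] concerns a complete $g^r_d$ with $0<2r<d<2g$. It says that $V_0$ and $V_1$ are algebraically equivalent if $\rho>0$ and $W^r_d(C)$ is reduced of dimension $\rho$, [Ar, Thm.1.3 = Thm.3.5]. In Section \ref{SecAlgEq} we prove it in a stronger form.

\begin{theorem}\label{introalgeq}
For every curve $C$ and every $g^r_d$ on $C$ with $\rho>0$, the cycles $V_0$ and $V_1$ are algebraically equivalent on $P$, with integer coefficients.
\end{theorem}

As observed by Izadi, see [Ar, Prop.3.3], the point is to show that a certain \'etale double cover of $W^r_d(C)$ is connected. We keep this reduction. In [Ar] connectedness is obtained by degenerating $\pi$ to a Wirtinger cover and then degenerating the node to a cusp. That argument uses autoduality of compactified Jacobians, presentation schemes, and the Brill-Noether theory of general and of cuspidal curves. Here we write down a non-negative function whose zeros are the $g^r_d$'s on $C$, and check by a Taylor expansion that its other critical points have index at least two. This condition is local, so it also holds on every covering space. Apart from Riemann-Roch and the standard parameter spaces of line bundles and linear series, only the first theorems of Morse theory are used.

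The method is that of Bott's proof of the Lefschetz theorem [Bo], which Griffiths extended to vector bundles [Gr]. The closest earlier work is by Mu\~noz and Presas [MP], who use essentially the same function to study $W^r_d(C)$ for a general curve. They obtain positivity from a curvature formula for direct images, and they treat the directions in which it degenerates by a transversality argument in a space of metrics. We replace the first step by the identity (\ref{deform}) and the second by an explicit variation of one section. The connectedness statement itself can also be deduced from the theorem of Fulton and Lazarsfeld on degeneracy loci [FL], see Remark \ref{remFL}. We use neither that theorem nor the ampleness and vanishing results behind it.

In Section \ref{SecClasses} we prove the other half of Arap's result, namely that the class of $V=V_0+V_1$ is tautological. Here $B_{2k}$ denotes a Bernoulli number.

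\begin{theorem}\label{introclasses}
For every $g^r_d$ on $C$ with $r\ge 1$, the following identity holds in $A(P)$:
$$[V]=\frac{2^d}{r!}\Big(\sum_{k\ge1}\frac{(4^k-1)B_{2k}}{4k}\,Z_{(2k-2)}\Big)^{\ast r}.$$
In particular, $[V]\in\mathscr{T}(P,\psi(\tC))$. If $\rho>0$, then $[V_0]=[V_1]=\frac12[V]$ lies in this ring as well.
\end{theorem}

For $r=1$ this confirms a formula found experimentally in [Ar, Sec.4]. For $r\ge2$ it corrects the coefficients of [Ar, Thm.4.1], see Remark \ref{remcoeff}.

\subsection*{Notation and conventions}
$J^d$ and $\tJ^d$ are the varieties of line bundles of degree $d$ on $C$ and $\tC$. The norm map $\Nm\colon\tJ^d\to J^d$ is surjective. For $d=0$ its kernel has two connected components, and $P$ is the one containing the origin, [Mu]. The covering involution $\iota$ acts on $P$ as $-1$. We fix $\tilde o\in\tC$ and take $\psi(x)=(1-\iota)\mathcal{O}_{\tC}(x-\tilde o)$. The map of symmetric products $\pi_d\colon\tC_d\to C_d$ is a finite surjection of smooth varieties, hence is flat. $G^r_d(C)$ is the projective scheme of all $g^r_d$'s on $C$, complete or not, [ACGH, Ch.IV, \S3]. The \emph{index} of a critical point, degenerate or not, is the number of negative eigenvalues of the real Hessian. Hermitian products are linear in the first variable.

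\section{Algebraic equivalence of the two special subvarieties.}\label{SecAlgEq}

Throughout this section $\rho>0$ is assumed, except in the definitions of Section \ref{special}.

\subsection{Special subvarieties}\label{special}
We regard a $g^r_d$ as a linear subspace $G\simeq\mathbb{P}^r$ of $|L|\subset C_d$, where $L\in J^d$. Each $N\in\tJ^d$ with $\Nm N=L$ gives a morphism
$$\varphi_N\colon \pi_d^{-1}(G)\to\ker\Nm,\qquad \tilde D\mapsto\mathcal{O}_{\tC}(\tilde D)\otimes N^{-1}.$$
Let $S(G,N):=\varphi_N^{-1}(P)$, an open and closed subscheme of $\pi_d^{-1}(G)$, and consider the $r$-cycle
$$V(G,N):=\varphi_{N*}[S(G,N)]$$
on $P$. Choose $N_0$ and $N_1$ in the two components of $\Nm^{-1}(L)$. Then $\pi_d^{-1}(G)$ is the disjoint union of $S(G,N_0)$ and $S(G,N_1)$, and the \emph{special subvarieties} are $V_i:=V(G,N_i)$. Moving $N_i$ within its component translates $V_i$.

This agrees with [Be82] and [Ar, Sec.3.1], where the reduced image of $S(G,N_i)$ is taken when $G$ is complete and contains a reduced divisor. Indeed, in that case $\pi_d^{-1}(G)$ is generically reduced, and the fibers of $\varphi_N$ are complete linear systems, hence connected. So each $r$-dimensional component of the image occurs in $V_i$ with multiplicity one.

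\subsection{A function on a Grassmann bundle}\label{function}
Fix a reduced divisor $D=x_1+\cdots+x_m$ on $C$ with $d+m\ge 2g+r$. Fix also a holomorphic line bundle $M$ of degree $d+m$, a Hermitian metric on $M$, and an area form on $C$. Let $\Gamma$ be the space of smooth sections of $M$ with its $L^2$ product, and let
$$\ev\colon\Gamma\to F:=M_{x_1}\oplus\cdots\oplus M_{x_m}$$
be the evaluation map. The space $F$ is Hermitian of dimension $m$.

Let $H\simeq\mathbb{C}^g$ be the space of antiholomorphic $1$-forms on $C$. For $\alpha\in H$, the operator $\dbar+\alpha$ defines a new holomorphic structure $M_\alpha$ on $M$. By Riemann-Roch, the spaces
$$E_\alpha:=H^0(M_\alpha)=\{s\in\Gamma \mid (\dbar+\alpha)s=0\}$$
all have dimension $d+m+1-g$. They therefore form a holomorphic vector bundle on $H$, the direct image of the family $(M_\alpha)$. Its local holomorphic sections are the smooth families $s(\alpha)\in E_\alpha$ whose value at each point of $C$ is holomorphic in $\alpha$.

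By the Dolbeault description of the Jacobian, $\alpha\mapsto M_\alpha(-D)$ identifies $J^d$ with $H/\Lambda$, where $\Lambda$ consists of the forms $\lambda\in H$ such that $\bar\lambda-\lambda$ has periods in $2\pi i\mathbb{Z}$. For $\lambda\in\Lambda$, multiplication by the function $\exp\int_{\pi(\tilde o)}^x(\bar\lambda-\lambda)$ carries $E_\alpha$ to $E_{\alpha+\lambda}$. This function has modulus one, so it preserves both $\|s\|$ and $|\ev s|$. Hence the pairs $(\alpha,U)$, where $U\subset E_\alpha$ has dimension $r+1$, taken modulo $\Lambda$, form a Grassmann bundle $Y\to J^d$, and the formula
$$f(\alpha,U)=\sum_{j=0}^r|\ev s_j|^2,\qquad s_0,\dots,s_r\text{ an orthonormal basis of }U,$$
defines a smooth function $f\ge0$ on $Y$. We have
\begin{equation}\label{dimY}
\dim_{\mathbb{C}}Y=g+(r+1)(d+m-g-r)=\rho+m(r+1).
\end{equation}
Moreover, $f(\alpha,U)=0$ if and only if $U\subset H^0(M_\alpha(-D))$. Thus $f^{-1}(0)$ maps onto $W^r_d(C)$.

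\subsection{Main result}
The theorem rests on the following statement.

\begin{proposition}\label{conn}
If $X\to J^d$ is a connected finite \'etale cover, then the preimage of $W^r_d(C)$ in $X$ is connected.
\end{proposition}

We first deduce Theorem \ref{introalgeq} from it, following Izadi's idea.

\begin{theorem}\label{algeq}
If $\rho>0$, then all the cycles $V(G,N)$ are algebraically equivalent on $P$, with integer coefficients. In particular, this holds for $V_0$ and $V_1$.
\end{theorem}

\begin{proof}
The norm map makes $X:=\tJ^d/P$ a connected \'etale double cover of $J^d$. Let $T$ be the reduced projective scheme $(G^r_d(C)\times_{J^d}\tJ^d)_{\mathrm{red}}$ of all pairs $(G,N)$. The image of the proper map $T\to X$ is the preimage of $W^r_d(C)$, which is connected by Proposition \ref{conn}. Each nonempty fiber is the product of a Grassmannian and a coset of $P$. Therefore $T$ is connected.

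The preimage in $T\times\tC_d$ of the universal $\mathbb{P}^r$-bundle in $T\times C_d$ is flat and projective over $T$, because $\pi_d$ is flat and finite. The same is true of its open and closed subscheme $\mathcal{S}$ on which $\mathcal{O}_{\tC}(\tilde D)\otimes N^{-1}$ lies in $P$. The fiber of $\mathcal{S}$ over $(G,N)$ is $S(G,N)$, and the maps $\varphi_N$ fit together into a proper morphism $\mathcal{S}\to P$. Any two points of $T$ are joined by a chain of irreducible curves. Pulling $\mathcal{S}$ back to their normalizations, we see that the fibers $[S(G,N)]$ are algebraically equivalent cycles on $\mathcal{S}$. Proper push-forward preserves algebraic equivalence, [Fu, Sec.10.3], and the theorem follows.
\end{proof}

The proposition is an immediate consequence of two lemmas, which are proved after it.

\begin{lemma}\label{index}
Every critical point of $f$ on $Y$ at which $f>0$ has index at least $2$.
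\end{lemma}

\begin{lemma}\label{morse}
Let $f\ge0$ be a smooth function on a closed connected manifold. If every critical point at which $f>0$ has index at least $2$, then $f^{-1}(0)$ is connected.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{conn}]
The manifold $Y\times_{J^d}X$ is a Grassmann bundle over $X$, so it is compact and connected. It is also a covering space of $Y$. By Lemma \ref{index}, the pull-back of $f$ to it satisfies the hypothesis of Lemma \ref{morse}. The zero set of this pull-back is thus connected, and it maps onto the preimage of $W^r_d(C)$ in $X$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{index}]
Let $y=(\alpha,U)$ be a critical point with $f(y)>0$, and let $Q$ be the quadratic term of $f$ at $y$. By the spectral theorem, $U$ has an orthonormal basis $s_0,\dots,s_r$ for which the vectors $\ev s_j$ are pairwise orthogonal. Put $\mu_j=|\ev s_j|^2$. We may assume that $\mu_0>0$.

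For $(\alpha',U')$ near $y$, the orthogonal projection $\Gamma\to U$ restricts to an isomorphism on $U'$. So there is a unique basis $s'_0,\dots,s'_r$ of $U'$ with $s_j'-s_j\perp U$, and it depends holomorphically on $(\alpha',U')$. For $v\in T_yY$, let $\beta\in H$ and $a_j\in\Gamma$ be the derivatives of $\alpha'$ and $s'_j$ along $v$. They are $\mathbb{C}$-linear in $v$, and $a_j\perp U$. Differentiating the equation $(\dbar+\alpha')s'_j=0$ gives
\begin{equation}\label{deform}
(\dbar+\alpha)a_j=-\beta s_j.
\end{equation}

Along a holomorphic disc $y(t)$ through $y$ with tangent vector $v$, we have $s'_j=s_j+ta_j+t^2c_j+O(|t|^3)$ for some $c_j\in\Gamma$. Also, $f=\operatorname{tr}(\mathsf{A}^{-1}\mathsf{B})$, where
$$\mathsf{A}_{jk}=\langle s_j',s_k'\rangle=\delta_{jk}+|t|^2\langle a_j,a_k\rangle+O(|t|^3),\qquad \mathsf{B}_{jk}=\langle \ev s_j',\ev s_k'\rangle.$$
Since $\mathsf{B}=\operatorname{diag}(\mu_j)$ at $t=0$, we obtain
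\begin{equation}\label{taylor}
f(y(t))=\sum_j|\ev(s_j+ta_j+t^2c_j)|^2-|t|^2\sum_j\mu_j\|a_j\|^2+O(|t|^3).
\end{equation}
As $y$ is critical, $\sum_j\langle\ev a_j,\ev s_j\rangle=0$ for all $v$. Since $\ev s_0\neq0$, the linear map
$$T_yY\to F^{r+1},\qquad v\mapsto(\ev a_0,\dots,\ev a_r)$$
is not surjective. By (\ref{dimY}), its kernel $K$ has complex dimension at least $\rho+1\ge2$. For $v\in K$, add the quadratic terms of (\ref{taylor}) at $t$ and at $it$. The terms involving the $c_j$ cancel, and we are left with
\begin{equation}\label{levi}
Q(v)+Q(iv)=-2\sum_j\mu_j\|a_j\|^2\le-2\mu_0\|a_0\|^2.
\end{equation}

First, suppose that $a_0\ne0$ for every non-zero $v\in K$. Write $K=K^-\oplus K^+$ over $\mathbb{R}$, with $Q$ negative definite on $K^-$ and non-negative on $K^+$. By (\ref{levi}), $K^+\cap iK^+=0$. Hence $\dim_{\mathbb{R}}K^-\ge\dim_{\mathbb{C}}K\ge2$, as required.

Second, suppose that $a_0=0$ for some non-zero $v\in K$. Then $\beta s_0=0$ by (\ref{deform}), and since $s_0$ has finitely many zeros, $\beta=0$. Thus all $a_j$ lie in $E_\alpha$, and $v$ is the tangent vector $(s_j\mapsto a_j)$ to the Grassmannian of $E_\alpha$. Some $a_j$ is therefore non-zero. Rescaling it, we get a unit vector $a\in E_\alpha$ with $a\perp U$ and $\ev a=0$. For $t\in\mathbb{C}$, let $U_t$ be the span of the orthogonal vectors $s_0+ta,s_1,\dots,s_r$. Then
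$$f(\alpha,U_t)=\frac{\mu_0}{1+|t|^2}+\mu_1+\cdots+\mu_r,$$
so $Q$ is negative definite on a complex line, and the index is again at least $2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{morse}]
Suppose that $f^{-1}(0)$ is covered by two disjoint open sets $O_0$ and $O_1$, each of which meets it. By compactness, $\{f\le4\varepsilon\}\subset O_0\cup O_1$ for some $\varepsilon>0$. Morse functions are dense in the $C^2$ topology, [Mi, Cor.6.8]. If a Morse function $h$ is close enough to $f$, then $|h-f|<\varepsilon$ and all critical points of $h$ in $\{f\ge\varepsilon\}$ have index at least $2$. Indeed, otherwise a limit of critical points of index $\le1$ would be a critical point of $f$ of index $\le 1$ in this compact set.

Choose a regular value $c\in(2\varepsilon,3\varepsilon)$ of $h$. The set $\{h\le c\}$ contains $f^{-1}(0)$ and lies in $O_0\cup O_1$, so it is disconnected. Up to homotopy, the whole manifold is obtained from $\{h\le c\}$ by attaching a $k$-cell for each critical point of index $k$ with $h>c$, [Mi, \S3]. At these points $f>\varepsilon$, so $k\ge2$. Attaching such cells does not change the number of components, which contradicts the connectedness of the manifold.
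\end{proof}

\begin{remark}\label{remFL}
Fulton and Lazarsfeld prove that if $E\to E'$ is a map of bundles of ranks $e,e'$ on an irreducible projective variety $X$, and $E^*\otimes E'$ is ample, then the locus of rank $\le k$ is connected whenever $\dim X>(e-k)(e'-k)$, [FL, Thm.1.1]. They also show that $W^r_d(C)\subset J^d$ is such a locus. Ampleness is preserved by finite pull-back, so Proposition \ref{conn} is implicit in their work; compare [De, (2.1)]. Conversely, the case $X=J^d$ of the proposition reproves their theorem that $W^r_d(C)$ is connected.
\end{remark}

\begin{remark}
The one remaining hypothesis, $\rho>0$, cannot be dropped. The conclusion of Theorem \ref{algeq} fails for a $g^1_3$ on a very general curve of genus $4$, where $\rho=0$, see [Ar, Rem.3.8].
\end{remark}

\section{A closed formula for the classes of special subvarieties.}\label{SecClasses}

In this section $G$ is any $g^r_d$ on $C$ with $r\ge1$, and the sign of $\rho$ plays no role. For a smooth projective variety $T$, we write $q\colon T\times P\to P$ for the projection. A morphism and its product with the identity of $P$ are denoted by the same letter.

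Let $\ell\in A^1(P\times P)$ be the class of the Poincar\'e bundle. For a morphism $u\colon T\to P$, put $\ell_u:=(u\times1)^*\ell\in A^1(T\times P)$. This class is additive in $u$ and vanishes if $u$ is constant. By the definition of the Fourier transform, $\FP(u_*x)=q_*(x\cdot e^{\ell_u})$ for $x\in A(T)$. Recall from [Be83, Be86] that $\FP$ is bijective and that
$$\FP(x\ast y)=\FP(x)\cdot\FP(y),\qquad \FP(Z_{(t)})\in A^{t+1}(P),\qquad k_*Z_{(t)}=k^{t+2}Z_{(t)}.$$
All power series below are evaluated on nilpotent classes.

\begin{theorem}\label{classes}
Let $R=\sum_{k\ge1}\frac{(4^k-1)B_{2k}}{4k}Z_{(2k-2)}=\frac18Z_{(0)}-\frac1{16}Z_{(2)}+\cdots$. Then $[V]=\frac{2^d}{r!}R^{\ast r}$ in $A(P)$.
\end{theorem}

\begin{proof}
Define $\psi_d\colon\tC_d\to P$ by $\sum x_j\mapsto\sum\psi(x_j)$. Since $1-\iota$ acts on $P$ as multiplication by $2$, the maps $2\varphi_N$ and $\psi_d$ differ on $S(G,N)$ by a translation. So $2_*[V]=\psi_{d*}\pi_d^*[G]$, and the projection formula gives
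\begin{equation}\label{fourier}
\FP(2_*[V])=q_*\big(w|_{G\times P}\big),\qquad w:=\pi_{d*}\exp(\ell_{\psi_d})\in A(C_d\times P).
\end{equation}

Put $b=\ell_\psi$. Since $\psi+\psi\circ\iota$ is constant, $\iota^*b=-b$. Hence $\log\cosh b=\pi^*\gamma$, where $\gamma:=\frac12\pi_*\log\cosh b\in A(C\times P)$. Let $\mathcal{D}\subset C_d\times C$ be the universal divisor. Using the projections of $C_d\times C\times P$, define
$$\gamma_d:=p_{13*}\big(p_{12}^*[\mathcal{D}]\cdot p_{23}^*\gamma\big)\in A(C_d\times P).$$
We claim that
\begin{equation}\label{expformula}
w=2^d\exp(\gamma_d).
\end{equation}
It suffices to check this after pulling back by $\sigma\colon\tC^d\to C_d$, which is the quotient by the group $(\mathbb{Z}/2)^d\rtimes\mathfrak{S}_d$. Let $b_j$ be the pull-back of $b$ from the $j^{\mathrm{th}}$ factor. The map $\tC^d\to\tC_d$ has degree $d!$ and pulls $\ell_{\psi_d}$ back to $\sum b_j$, so $w=\frac1{d!}\sigma_*e^{\sum b_j}$. As $\sigma^*\sigma_*$ is summation over the group,
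$$\sigma^*w=\sum_{\epsilon\in\{\pm1\}^d}e^{\sum\epsilon_jb_j}=2^d\prod_{j=1}^d\cosh b_j.$$
On the other hand, $\mathcal{D}$ pulls back to the sum of the graphs of the $d$ projections $\tC^d\to C$, and therefore $\sigma^*\gamma_d=\sum_j\log\cosh b_j$. This proves (\ref{expformula}).

The restriction of $\mathcal{O}(\mathcal{D})$ to $G\times C$ is $\mathcal{O}_G(1)\boxtimes L$. The factor $L$ contributes nothing to $\gamma_d|_{G\times P}$, because $b$, and hence $\gamma$, vanishes on each slice $\{x\}\times P$. Thus $\gamma_d|_{G\times P}=\eta\cdot q_*\gamma$, where $\eta$ is the hyperplane class of $G\simeq\mathbb{P}^r$. By (\ref{fourier}) and (\ref{expformula}),
\begin{equation}\label{power}
\FP(2_*[V])=\frac{2^d}{r!}\,(q_*\gamma)^r.
\end{equation}

It remains to compute $q_*\gamma=\frac12q_*\log\cosh b$. Integrating the Taylor series of $\tanh$ gives
$$\log\cosh b=\sum_{k\ge1}\frac{4^k(4^k-1)B_{2k}}{2k}\cdot\frac{b^{2k}}{(2k)!}.$$
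The class $q_*(b^{2k})/(2k)!$ is the component of $q_*e^b=\FP(Z)$ of codimension $2k-1$, which is $\FP(Z_{(2k-2)})$. Since $4^kZ_{(2k-2)}=2_*Z_{(2k-2)}$, we get $q_*\gamma=\FP(2_*R)$. Both $2_*$ and $\FP$ are bijective, and $\FP\circ2_*$ turns $\ast$ into the intersection product, so the theorem follows from (\ref{power}).
\end{proof}

Each $Z_{(t)}$ is a $\mathbb{Q}$-linear combination of the classes $k_*Z$. Hence $R$ and $[V]$ belong to $\mathscr{T}(P,\psi(\tC))$. Together with Theorem \ref{algeq}, this completes the proof of Theorem \ref{introclasses}.

\begin{remark}\label{remcoeff}
The proof of [Ar, Thm.4.1] starts from Herbaut's formula for $[G]$ in terms of diagonals [He], and writes $2_*[V]$ as a combination of products $k_{1*}Z\ast\cdots\ast k_{r*}Z$. In such a product, the term $Z_{(t_1)}\ast\cdots\ast Z_{(t_r)}$ has coefficient $\prod k_j^{t_j+2}$. The numbers $c_{t,r,d}$ in the arXiv version of [Ar] are formed with $\prod k_j^{t+2}$ instead, where $t=\sum t_j$. This makes no difference if $r=1$ or $t=0$, but otherwise a correction is needed. For instance, when $r=2$, Theorem \ref{classes} gives $[V]_{(2)}=-2^{d-8}(Z^{\ast2})_{(2)}$, whereas the coefficient reported there is $2^{d-7}$.
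\end{remark}

\subsection*{Example 1}
For a pencil, Theorem \ref{classes} says that
$$[V]_{(2s)}=2^{d-2}\,\frac{(4^{s+1}-1)B_{2s+2}}{s+1}\,Z_{(2s)}.$$
This is the expression suggested by computer calculations in [Ar, Sec.4, Ex.1].

\subsection*{Example 2}
For a $g^3_7$ we get $[V]_{(0)}=\frac1{24}Z_{(0)}^{\ast3}$ and $[V]_{(2)}=-\frac1{16}Z_{(0)}^{\ast2}\ast Z_{(2)}$. Both values agree with those obtained by expanding the eleven-term expression for $2_*[V]$ in [Ar, Sec.4, Ex.2].

\end{document}
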